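\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\M}{\mathcal{M}}
\title{A UNITARITY BOUND ON THE PI-PI SCATTERING LENGTHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{ABSTRACT}
I show that analyticity, crossing and unitarity require the I=0 pion-pion scattering length to exceed Weinberg's value, given his I=2 value and his Adler zero. Every amplitude with that zero and with $0\le -a_2\le 0.046$ obeys $a_0\ge \frac72|a_2|+13a_2^2$, in pion-mass units. Weinberg's $a_2$ therefore implies $a_0>0.185$, against his 0.159 and the measured 0.22. The proof keeps all partial waves, allows for an inexact zero, and uses no chiral expansion, resonance model or phase-shift data. An exact sum rule also shows that isoscalar absorption, such as that due to the $\sigma$, moves $a_0$ at least $17/2$ times as far as it moves $a_2$.

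\section{INTRODUCTION}
The NA48/2 Collaboration has combined its kaon-decay measurements of the S-wave scattering lengths \cite{NA48} to obtain
\[
a_0=0.221\pm0.006,\qquad a_2=-0.043\pm0.005 .
\]
Here and below $m_\pi=1$, and the subscript is the I-spin. The pionium lifetime gives $|a_0-a_2|=0.253\pm0.011$ \cite{Dirac}. Both results agree with the prediction $a_0=0.220\pm0.005$, $a_2=-0.0444\pm0.0010$ of Colangelo, Gasser and Leutwyler \cite{CGL}, which combines two-loop chiral perturbation theory with the Roy equations \cite{Roy} and scattering data.

Weinberg's amplitude \cite{Weinberg}, in the normalization used below, is
\begin{equation}\label{W}
A(s,t,u)=\frac{s-1}{32\pi F_\pi^2},
\end{equation}
and gives $a_0=0.1588$, $a_2=-0.04537$. Uretsky \cite{Uretsky} stressed that the second number has survived the precision measurements while the first has not. He attributed the difference to the $\sigma$, relying on the Pad\'e-unitarized $\sigma$-model of Basdevant and Lee \cite{BL}. Chiral perturbation theory attributes it to large logarithms \cite{GL}. Each explanation rests on a model or a truncated series.

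The bounds that need neither lie far from the data. Lopez and Mennessier \cite{LM} found $(a_0+2a_2)/3>-1.75$, which for the physical $a_2$ means $a_0>-5.2$. Guerrieri, Penedones and Vieira \cite{GPV} found numerically that imposing chiral zeros brings the boundary of the allowed region close to the physical point; see also \cite{GHS}. Their method constructs amplitudes from a truncated ansatz, and so does not prove that other amplitudes are impossible. The positivity bounds on chiral constants \cite{MM,WGZZ} are evaluated at a fixed order of the chiral expansion.

I prove here a bound whose only chiral input is the on-shell number
\[
\epsilon=A(1,\tfrac32,\tfrac32),
\]
which vanishes for the amplitude (\ref{W}). The hypotheses are the usual ones and are listed in Section 3. Put
\[
R=a_0+\tfrac72a_2-12\epsilon,\qquad b=-a_2-\tfrac52|\epsilon| .
\]

\medskip\noindent{\bf Theorem.} {\em $R>0$ unless there is no scattering. Moreover, for every $0\le\lambda\le0.046$,
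\begin{equation}\label{main}
R\;\ge\;13\lambda(2b-\lambda)+\frac{12}{\pi}\int_{13.6}^\infty\frac{\im f^0_0(x)\,dx}{x(x-1)(x-4)},
\end{equation}
where $f_0^0$ is the I=0 S-wave. In particular, if $0\le b\le0.046$,}
\begin{equation}\label{short}
a_0\;\ge\;-\tfrac72a_2+12\epsilon+13b^2 .
\end{equation}

Section 3 writes $R$ as a positive integral over absorptive parts. Section 4 shows that the partial waves with $l\ge1$ can change the low-energy S-waves only by an amount of order $R$. If $R$ were too small, the S-waves would then stay close to Weinberg's, and unitarity would give them absorptive parts too large for the sum rule. Section 5 makes this last step quantitative.

\section{TWO POSITIVE SUM RULES}
The amplitude $A(s,t,u)=A(s,u,t)$, with $s+t+u=4$, is normalized so that
\begin{gather*}
T^0-T^2=3A(s,t,u),\qquad T^{2,1}=A(t,u,s)\pm A(u,s,t),\\
T^I=\sum_l(2l+1)f^I_l(s)P_l(z),\qquad a_I=f^I_0(4),
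\end{gather*}
where $z=(t-u)/(s-4)$. I shall use the lines $t=0$ and $t=1$, their images under crossing, and the curves
\begin{equation}\label{curve}
stu=-\alpha\,(st+tu+us),\qquad -\tfrac37\le\alpha\le3 .
\end{equation}
I-spin is taken to be exact, and the hypotheses are as follows.
\begin{enumerate}
\item On these lines and curves $A$ is real analytic except for the cuts $s,t,u\ge4$, so there are no bound states. It is continuous up to the cuts and has normal threshold behavior. Its absorptive parts are given by their partial-wave series.
\item On each of them $A$ is bounded at infinity by a power, less than two, of the largest variable.
\item Unitarity holds: $\im f^I_l\ge\rho\,|f^I_l|^2$ for $s>4$, where $\rho=\sqrt{1-4/s}$.
\end{enumerate}
The first two amount to twice-subtracted dispersion relations at fixed $t$ \cite{Martin} and on the curves of Mahoux, Roy and Wanders \cite{MRW} (their case $x_0=0$; see also \cite{Anant}). Those relations were derived from axiomatic field theory. They will be projected onto partial waves only for $s<13.6$, well within their range of validity.

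Let $y=1-z^2$. Define polynomials $q_l(y)=P_l(z)$ for even $l$ and $q_l(y)=P_l(z)/z$ for odd $l$. Their zeros lie in $0<y<1$ and $q_l(0)=1$, so that $q_l(y)\ge1$ for $y\le0$. Put
\[
V_I(x,y)=\sum_l(2l+1)\,\im f^I_l(x)\,q_l(y),\qquad d\nu=\frac{dx}{\pi x(x-4)}\quad(x>4).
\]
On the curve (\ref{curve}) one has $tu=\alpha s(s-4)/(s+\alpha)$. The value of $y$ at squared energy $x$ is therefore
\begin{equation}\label{ya}
y_\alpha(x)=\frac{4\alpha x}{(x+\alpha)(x-4)} .
\end{equation}
The dispersion relation on the curve can be written
\begin{align}
A(s,t,u)={}&\frac{a_2}{2}+\frac{2a_0-5a_2}{24}\,s+\frac{W_0(s)-W_2(s)}{3}\nonumber\\
&+\tfrac12\bigl[W_2(t)+W_2(u)+(s-u)W_1(t)+(s-t)W_1(u)\bigr],\label{rep}
\end{align}
where
\[
W_{0,2}(s)=s(s-4)\int d\nu\,\frac{V_{0,2}(x,y_\alpha(x))}{x-s},\qquad
W_1(s)=s\int d\nu\,\frac{V_1(x,y_\alpha(x))}{x-s}.
\]

To verify this for $\alpha\ne0$, note that the two sides have the same discontinuities in all three channels. Their difference is symmetric in $t$ and $u$, so on the curve it is a function of $s$ alone, with at most poles at $s=-\alpha$ and at infinity. As $s\to-\alpha$, both $|t|$ and $|u|$ grow like $|s+\alpha|^{-1/2}$, and hypothesis 2 excludes a pole. At infinity the difference is $o(s^2)$, so it is linear in $s$. It vanishes at $s=0$ and $s=4$, where $A(0,4,0)=a_2/2$ and $A(4,0,0)=(a_0-a_2)/3$. Hence it is zero. For $\alpha=0$ the same argument applies on each of the three lines $stu=0$.

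The point $(1,\frac32,\frac32)$ lies on the curve $\alpha=-\frac37$, along which $y_*(x)\equiv y_\alpha(x)$ is negative. Evaluating (\ref{rep}) at this point gives
\begin{equation}\label{sum}
R=\int d\nu\sum_I c_I(x)\,V_I(x,y_*),
\end{equation}
with
\[
c_0=\frac{12}{x-1},\qquad c_1=\frac{9}{x-\frac32},\qquad
c_2=\frac{45}{x-\frac32}-\frac{12}{x-1}\ge\frac{33}{x-\frac32}.
\]
Every partial wave enters with a positive weight. By unitarity, $R=0$ only if every partial wave vanishes. This proves the first statement of the Theorem.

The crossed value $\eta=A(\frac32,1,\frac32)$ belongs to the same curve. The amplitude linear in $s$ that takes the values $\epsilon$ and $\eta$ has scattering lengths $\bar a_0=14\eta-9\epsilon$ and $\bar a_2=6\epsilon-4\eta$. These are Weinberg's when $\epsilon$ and $\eta$ are. Equation (\ref{rep}) gives a second positive sum rule,
\begin{equation}\label{sum2}
a_2-\bar a_2=\int d\nu\,\frac{(x-4)V_0+6(x-1)V_1+(8x-2)V_2}{(x-1)(x-\frac32)},
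\end{equation}
again with $y=y_*$. Since $a_0-\bar a_0=R-\frac72(a_2-\bar a_2)$, the weights of $V_0$ in $a_0-\bar a_0$ and in $a_2-\bar a_2$ stand in the ratio
\begin{equation}\label{ratio}
\frac{17x-8}{2(x-4)}>\frac{17}{2}
\end{equation}
at every energy and for every spin.

\section{THE HIGHER PARTIAL WAVES}
Put $U_I(x,y)=V_I(x,y)-V_I(x,0)$ and, for $I=0,2$, put $H_I(x,y)=V_I(x,y)-\im f^I_0(x)$. Then $R=R_S+R_e+R_o+R_U$, a sum of four nonnegative terms:
\begin{align*}
R_S&=\int d\nu\,(c_0\,\im f^0_0+c_2\,\im f^2_0), & R_o&=\int d\nu\,c_1V_1(x,0),\\
R_e&=\int d\nu\,\bigl(c_0H_0(x,0)+c_2H_2(x,0)\bigr), & R_U&=\int d\nu\sum_Ic_IU_I(x,y_*).
\end{align*}

The curves through physical points involve unphysical angles at small $x$, where the $q_l$ grow exponentially with $l$. I control this growth by comparison with the line $t=1$. On that line $z=z_1$ and $y=-\delta$, where
\[
z_1=\frac{x-2}{x-4},\qquad\delta=\frac{4(x-3)}{(x-4)^2}.
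\]
Write $\hat U_I=U_I(x,-\delta)\ge0$ and $\omega=(x-4)/[(x-3)(x-\frac32)]$.

\medskip\noindent{\bf Lemma 1.}
\begin{equation}\label{null}
\int d\nu\,\frac{\hat U_1}{x}\le\frac{R_U}{27},\qquad
\int d\nu\,\omega\,(\hat U_0+2\hat U_2)\le\frac{2R_U}{9}.
\end{equation}

\noindent{\em Proof.} Let $E$ be $A$ minus the right side of (\ref{rep}) computed with $V_I(x,0)$. Then $E=0$ when $stu=0$. On any curve (\ref{curve}), $E$ is given by the $W$ terms of (\ref{rep}) with $U_I$ in place of $V_I$.

At $t=1$, an amplitude $B(s)$ that is even under $s\leftrightarrow u$ and vanishes at $s=0$ obeys
\[
B(\tfrac32)=-\frac1\pi\int_4^\infty\! dx\,\im B\left(\frac1x+\frac1{x-3}-\frac2{x-\frac32}\right)=-\frac92\int d\nu\,\omega\,\im B .
\]
First take $B=E(1,s,u)$. Then $\im B=(z_1\hat U_1+\hat U_2)/2$ and $B(\frac32)=-R_U/12$, so
\[
R_U=27\int d\nu\,\omega\,(z_1\hat U_1+\hat U_2).
\]
The first inequality follows because $\omega z_1\ge1/x$.

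Next take $B=E(s,t,u)+E(t,u,s)+E(u,s,t)$, for which $\im B=(\hat U_0+2\hat U_2)/3$. Computing $B(\frac32)$ on the line and on the curve gives
\[
\frac92\int d\nu\,\omega\,(\hat U_0+2\hat U_2)=\int d\nu\left(\frac3{x-1}+\frac{15/2}{x-\frac32}\right)(U_0+2U_2)(x,y_*).
\]
For $x\ge4$ the kernel on the right is at most $c_0$, and $2c_0\le c_2$. The right side is thus at most $R_U$. \hfill$\Box$

\medskip\noindent{\bf Lemma 2.} {\em Let $0\le y\le1$ and $0\le y'\le1+\delta$. For even $l$,
\begin{equation}\label{even}
-\tfrac12\le q_l(y)\le1,\qquad |q_l(y')-q_l(y)|\le|y'-y|\,\frac{q_l(-\delta)-1}{\delta}.
\end{equation}
For odd $l$, $|q_l(y')|\le(z_1/\sqrt\delta)\,q_l(-\delta)$.}

\medskip\noindent{\em Proof.} The addition theorem, applied to three unit vectors with mutual cosine $z\in[0,1]$, gives $3+6P_l(z)\ge0$. Together with $P_l\le1$ this is the first statement.

The expansion of $P_l(\cos\theta)$ in cosines has nonnegative coefficients. For even $l$, $q_l$ is therefore a nonnegative combination of Chebyshev polynomials $T_j(1-2y)$. The function $|T_j'(w)|$ is even, is at most $T_j'(1)$ on $[-1,1]$, and is nondecreasing for $w\ge1$. Its mean between $1-2y$ and $1-2y'$ is thus at most its mean over $[1,1+2\delta]$. This is the second statement.

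The same expansion gives $|P_l(z)|\le P_l(z_1)$ on the ellipse with foci $\pm1$ and semi-axes $z_1$, $\sqrt\delta$. The point $\sqrt{1-y'}$ lies in this ellipse. The maximum principle, applied to $P_l(z)/z$, gives the last statement. \hfill$\Box$

\medskip
Now let $4<s\le13.6$ and $-1\le z\le1$. The curve through this physical point has
\[
0\le\alpha\le\frac{s(s-4)}{3s+4}<2.92 .
\]
Write $y=1-z^2=y_\alpha(s)$ and $y'=y_\alpha(x)$. From (\ref{ya}),
\begin{equation}\label{diff}
y'-y=y\,\frac{s-x}{x-4}\cdot\frac{x+4\alpha/s}{x+\alpha},
\end{equation}
and the last factor lies between 0 and 1. Also $0\le y'\le1+\delta$ for all $x>4$. Indeed $y'$ increases with $\alpha$, and at $\alpha=2.92$ the condition reads
\[
(x+\alpha)(x-2)^2-4\alpha x(x-4)=(x-6.5)^2(x+0.24)+1.54-0.09x\ge0 .
\]
For $x\le17$ the linear part is positive, and for $x>17$ the cubic part exceeds $x$. Lemma 2 therefore applies.

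Let $\langle\ \rangle$ denote the average over $z$, and put $\Phi=\re(f^0_0-f^2_0)=3\,\re\langle A\rangle$. Project (\ref{rep}), eliminate $a_0$ in favor of $R$, and drop the crossed-channel term in $\im f_0^2$, which is nonnegative. The result is
\begin{equation}\label{proj}
\Phi(s)\ge-\tfrac32a_2(s-1)+3\epsilon s+\frac{Rs}{4}
+{\rm P}\!\!\int d\nu\,\frac{s(s-4)}{x-s}\,\im(f_0^0-f_0^2)+D(s),
\end{equation}
where
\begin{equation}\label{D}
D=\int d\nu\left\langle\frac{s(s-4)}{x-s}(H_0-H_2)+\frac{3t(t-4)}{x-t}H_2+\frac{3t(s-u)}{x-t}V_1\right\rangle
\end{equation}
and $H_0$, $H_2$, $V_1$ are evaluated at $(x,y')$.

\medskip\noindent{\bf Lemma 3.} {\em For $4<s\le13.6$, $D\ge-C_eR_e-C_oR_o-C_UR_U$, where}
\begin{gather*}
C_e=\frac{s^2(s-4)}{24},\qquad C_o=\frac{4.2\,(s-1)(s-4)}{9},\\
C_U=\frac{(s-4)\bigl[s(s-\frac12)+4.2\,(s-1)\bigr]}{27}.
\end{gather*}

\noindent{\em Proof.} With $t=-(s-4)(1-z)/2$, the averages needed are
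\begin{align*}
\langle y\rangle&=\tfrac23, & 3\langle t(t-4)\rangle&=(s-4)(s+2),\\
3\langle|t|(s-u)\rangle&=2(s-1)(s-4), & 3\langle y\,t(t-4)\rangle&=\tfrac15(s-4)(3s+8).
\end{align*}
Put $K=s(s-4)(s-\frac12)/6$. I bound the three terms of (\ref{D}) in turn, at fixed $x$.

{\em First term.} Orthogonality gives $\langle H_I(x,y)\rangle=0$. For $x\le s+1$, equations (\ref{even}) and (\ref{diff}) then give
\[
\frac{s(s-4)}{|x-s|}\,\bigl|\langle H_I(x,y')\rangle\bigr|\le s(s-4)\,\frac{x-4}{6(x-3)}\,\hat U_I\le K\omega\hat U_I .
\]
For $x>s+1$ one has $y'\le1$ and $1/(x-s)\le s/(x-1)$. There the term is at least
\[
-s^2(s-4)\left[\frac{c_0H_0(x,0)}{24}+\frac{c_2H_2(x,0)}{33}\right].
\]

{\em Second term.} By (\ref{diff}), $y'-1\le y(s-4)/(x-4)$. Using the second part of (\ref{even}) between 1 and $y'$ when $y'>1$, one finds
\[
H_2(x,y')\ge-\tfrac12H_2(x,0)-\frac{y(s-4)}{(x-4)\,\delta}\,\hat U_2 .
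\]
Since $x-t\ge x$, the term is at least
\[
-\frac{(s-4)(s+2)}{66}\,c_2H_2(x,0)-\frac{(s-4)^2(3s+8)}{20}\,\omega\hat U_2 .
\]
For $s\ge4$ the last fraction is at most $K$, and $s^2/33+(s+2)/66\le s^2/24$. The first two terms together thus contribute at least
\[
-C_eR_e-K\int d\nu\,\omega\,(\hat U_0+2\hat U_2)\ge-C_eR_e-\tfrac29KR_U .
\]

{\em Third term.} For $x\le18$, $z_1/\sqrt\delta=(x-2)/(2\sqrt{x-3})\le8/\sqrt{15}<2.1$. For $x\ge18$, equation (\ref{ya}) with $\alpha<3$ gives $y'<\frac34$, so that $|q_l(y')|\le(1-y')^{-1/2}<2$. In both cases
\[
|V_1(x,y')|\le2.1\,\bigl[V_1(x,0)+\hat U_1\bigr].
\]
The contribution of this term is at least
\[
-4.2\,(s-1)(s-4)\int d\nu\,\frac{V_1(x,0)+\hat U_1}{x}\ge-4.2\,(s-1)(s-4)\left(\frac{R_o}{9}+\frac{R_U}{27}\right).
\]
Adding the two estimates proves the lemma. \hfill$\Box$

\section{THE UNITARITY BOUND}
I now integrate (\ref{proj}) over the pion velocity $\rho$, with $s=4/(1-\rho^2)$. Let $\M[g]$ be the integral $\int_0^rg\,d\rho$, averaged uniformly over $0.839\le r\le0.84$. Thus $\M[g]=\int_0^{0.84}\chi g\,d\rho$ with $0\le\chi\le1$, and only $s<13.6$ enters. The average over $r$ keeps the principal-value integral bounded.

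The moments $m_n=\int_0^rs^nd\rho$ are elementary:
\[
m_0=r,\qquad m_1=2\ln\frac{1+r}{1-r},\qquad m_{n+1}=\frac2n\bigl[r\,s(r)^n+(2n-1)m_n\bigr].
\]
At $r=0.84$ they are $m_1=4.88469$, $m_2=32.595$ and $m_3=252.855$. At $r=0.839$, $m_1=4.87115$. It follows that
\begin{equation}\label{num}
4.87<\M[s]<4.89,\qquad G\equiv\tfrac32\M[s-1]>6.048,
\end{equation}
and that
\begin{equation}\label{pen}
\int_0^{0.84}\!\left(\frac1{c_0}+\frac1{c_2}\right)d\rho\le\int_0^{0.84}\!\left(\frac{s-1}{12}+\frac{s-\frac32}{33}\right)d\rho<0.447 .
\end{equation}
The integrals of $C_e$, $C_o$ and $C_U$ up to $\rho=0.84$ are 5.10, 5.38 and 6.09. Each is less than $5+\M[s]/4$.

In the term $Rs/4$ of (\ref{proj}) write $R=R_S+(R-R_S)$. Use Lemma 3, the inequality $3\M[s]<\frac52G$, and the identity
\[
\frac{s(s-4)}{x-s}=\frac{1}{x-1}\left[\frac{s(s-1)(x-4)}{x-s}-3s\right].
\]
This gives
\begin{equation}\label{avg}
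\M[\Phi]\ge Gb+\int d\nu\,\frac{Y\,\im f_0^0+(Z-Y)\,\im f_0^2}{x-1}-5\,(R-R_S),
\end{equation}
where
\[
Y(x)=(x-4)\,\M\!\left[{\rm P}\,\frac{s(s-1)}{x-s}\right],\qquad Z(x)=\left(3+\frac{\hat c}{4}\right)\M[s]>54,
\]
and $\hat c=(x-1)c_2$ lies between 33 and 42.

\medskip\noindent{\bf Lemma 4.} {\em For $0\le\kappa\le\frac15$ the functions
\[
\Lambda_0=\frac{12+\kappa Y}{x-1},\qquad\Lambda_2=\frac{\hat c+\kappa(Z-Y)}{x-1}
\]
are positive for all $x>4$, and $1/\Lambda_0+1/\Lambda_2\le1/c_0+1/c_2$. For $x\ge13.6$, $\Lambda_0\ge c_0$.}

\medskip\noindent{\em Proof.} With $v=\sqrt{1-4/x}$, direct integration gives
\[
Y=(x-4)\bigl[(3+v^2)h(v)-\M[s]\bigr],
\]
where $h$ is the average over $r$ of $(2v)^{-1}\ln|(r+v)/(r-v)|$.

For $v\le0.839$ the power series shows that $h$ increases and that $h\ge1.19+0.56v^2$. For $0.839\le v\le0.84$ one has $h>4$, so the same lower bound holds. The average of $-\ln|r-v|$ is at most $1+\ln2000$, so on this interval
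\[
h\le(\ln1.68+1+\ln2000)/1.678<5.44 .
\]
Hence, for $v\le0.84$,
\[
(x-4)(2.87v^2-1.32)\le Y\le9.6\,(3.71\times5.44-4.87)<150 .
\]
The left side is negative only for $v^2<0.46$. There $x-4<7.5v^2$, and the left side exceeds $-7.5\,(1.32)^2/(4\times2.87)>-2$. For $v>0.84$ the definition shows that $Y$ is positive and decreasing. This gives the last statement of the lemma, and shows that $-2\le Y\le150$ everywhere.

Both $\Lambda_I$ are therefore positive, and it remains to check that
\[
\frac1{12+\kappa Y}+\frac1{\hat c+54\kappa-\kappa Y}\le\frac1{12}+\frac1{\hat c}.
\]
The left side is convex in the pair $(\kappa,\kappa Y)$, which ranges over a triangle. At the vertex $\kappa=0$ there is equality. At the vertices $\kappa=\frac15$, $Y=-2$ and $\kappa=\frac15$, $Y=150$, the least favorable values of $\hat c$ give
\[
\frac1{11.6}-\frac1{12}<\frac1{42}-\frac1{53.2},\qquad
\frac1{13.8}-\frac1{33}<\frac1{12}-\frac1{42},
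\]
both of which are true. \hfill$\Box$

\medskip
To finish the proof of the Theorem, multiply (\ref{avg}) by $\kappa\le\frac15$ and use $R\ge R_S$:
\[
R\ge\kappa Gb-\kappa\,\M[\Phi]+\int d\nu\,\bigl(\Lambda_0\,\im f_0^0+\Lambda_2\,\im f_0^2\bigr).
\]
The part of the integral with $v>0.84$ is at least the last term of (\ref{main}), which I call $\Sigma$. In the other part use $d\nu=dv/(2\pi v)$ and unitarity, $\im f\ge v\,(\re f)^2$. For each S-wave,
\[
\frac{\Lambda_I}{2\pi}\,(\re f^I_0)^2\mp\kappa\chi\,\re f^I_0\ge-\frac{\pi\kappa^2}{2\Lambda_I}.
\]
Lemma 4 and (\ref{pen}) then give
\[
R\ge\kappa Gb-\frac{\pi}{2}\,(0.447)\,\kappa^2+\Sigma .
\]
Choose $\kappa=26\lambda/G$. By (\ref{num}) this is less than $\frac15$ when $\lambda\le0.046$. The first term becomes $26\lambda b$, and
\[
\frac\pi2\,(0.447)\left(\frac{26}{6.048}\right)^2<13 .
\]
This proves (\ref{main}). The choice $\lambda=b$ gives (\ref{short}).

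\section{DISCUSSION}
With Weinberg's zero, $\epsilon=0$, and his $a_2=-0.04537$, the Theorem gives $a_0>0.185$. More than 40 per cent of the distance from his $a_0$ to the measured one is thus required by general principles, whatever the resonance spectrum. For $a_2=-0.0444$ the bound is $a_0>0.181$. The Theorem can also be read in the other direction. With $\epsilon=0$ and $\lambda=0.046$, the value $a_0-a_2=0.264$ implies $a_2>-0.052$.

In QCD the Adler zero \cite{Adler} is exact only off the mass shell. The Theorem holds for any $\epsilon$, but its application needs an estimate of that number. The one-loop amplitude \cite{GL} gives
\[
12\epsilon\simeq\frac{b_W^2}{\pi}\,(2\bar l_1+\bar l_2-3\bar l_3+0.10),\qquad b_W=\frac1{16\pi F_\pi^2},
\]
in which the chiral logarithms cancel. With $\bar l_1=-0.4\pm0.6$, $\bar l_2=4.3\pm0.1$ \cite{CGL} and $\bar l_3=2.9\pm2.4$ \cite{GL}, this is $-0.003\pm0.005$. The central value lowers the bound 0.181 to about 0.177. Weinberg's pair of scattering lengths would require $12\epsilon<-0.021$.

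At the same order $R=(b_W^2/\pi)(6\bar l_1+15\bar l_2+10.4)$. The bounds $\bar l_1+2\bar l_2\ge3.925$ and $\bar l_1+3\bar l_2\ge5.604$ of Manohar and Mateu \cite{MM} then give $R\ge12.4\,b_W^2$, up to higher orders that can only be estimated. Such bounds can be tightened by subtracting absorptive parts computed in the chiral expansion \cite{WGZZ}. The inequality (\ref{short}) has a somewhat larger coefficient than 12.4 and has no higher-order corrections.

The sum rules give an exact form to the mechanism of Basdevant and Lee. Every resonance contributes positively to $a_0+\frac72a_2$. By (\ref{ratio}), an isoscalar resonance displaces $a_0$ from the linear extrapolation far more than it displaces $a_2$. As a check, take the tree amplitude of the $\sigma$-model,
\[
A=\frac{s-1}{32\pi F_\pi^2}\cdot\frac{m_\sigma^2-1}{m_\sigma^2-s}.
\]
Both sides of (\ref{sum}) equal $18|a_2|/(m_\sigma^2-4)$. Letting $m_\sigma$ grow shows that positivity alone cannot improve on the ratio $\frac72$. The term $13b^2$ comes from the nonlinear content of unitarity.

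The result is a one-sided bound. It does not replace the more precise prediction of \cite{CGL}, which uses much more input. Nor is the coefficient 13 optimal, since I have used nonlinear unitarity only in the two S-waves and only below 515 MeV. I have not determined how much of the remaining enhancement of $a_0$ is forced by the same principles.

\section{ACKNOWLEDGMENTS}
The question was suggested by \cite{Uretsky}. Equation (\ref{rep}) is the dispersion relation of \cite{MRW}, rearranged in the single-variable form familiar from \cite{SSF}. The identities in Lemma 1 are crossing sum rules of the type found in \cite{Roy}. Their use to control high spins follows the ``null constraint'' method of \cite{null}. The multiplier argument of Section 5 is an instance of the dual method of \cite{LM,GS}, and the idea of combining chiral zeros with full unitarity to restrict the scattering lengths is that of \cite{GPV}.

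\end{document}
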